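\documentclass{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\mult}{\mathbb{H}^\infty_d}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\mrt}{\mathrm{t}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\ip}[2]{\langle #1 , #2 \rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{thmA}{Theorem}
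\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{eg}{Example}

\title{Exceptional sets in the non-commutative Aronszajn--Donoghue theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A contractive multiplier of the full Fock space over $\C^d$, $d\geq2$, has a circle of non-commutative Clark measures, and hence a circle of GNS row isometries. Jury, Martin and Shamovich conjectured that the singular parts of these row isometries are mutually singular. We disprove this conjecture and determine the extent to which it fails. For a rational multiplier it holds for all but finitely many pairs of parameters, and exceptional pairs occur. For general multipliers, the sets of parameters at which a singular row isometry can occur are exactly the $F_\sigma$ sets of Lebesgue measure zero, and each of these sets is attained by an inner multiplier.

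The same construction gives an inner multiplier whose GNS row isometries are all unitarily equivalent, and a multiplier which has a singular Clark measure but is not inner.
\end{abstract}

\section{Introduction}

A contractive analytic function $b$ in the unit disk determines a family of positive measures $\mu_\zeta$, $\zeta\in\partial\D$, on the unit circle. When $b$ is inner these are the spectral measures of a family of rank--one unitary perturbations \cite{Clark}. The theorem of Aronszajn and Donoghue says that their singular parts are mutually singular, so that no piece of singular spectrum survives a change of the parameter \cite{Aron,Dono}.

The non-commutative (NC) counterpart of the Hardy space is the Fock space $\bH^2_d$ of square--summable series in $d\geq2$ free variables. A contractive left multiplier $b\in[\mult]_1$ of this space again has Clark measures $\mu_\zeta$, which are now positive functionals on the free disk system \cite{JM-AC}. The unitary perturbations are replaced by the Gelfand--Naimark--Segal (GNS) row isometries $\Pi(\zeta)$ of these functionals. Two row isometries are \emph{mutually singular}, written $S\perp S'$, if no non-zero direct summand of one is unitarily equivalent to a direct summand of the other. The \emph{NC Aronszajn--Donoghue conjecture} of Jury, Martin and Shamovich \cite[Section 5]{JMS} is that the singular parts obey
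$$\Pi(\zeta)_s\perp\Pi(\xi)_s\qquad\mbox{whenever }\zeta\neq\xi .$$

The results of \cite{JMS} on this conjecture concern an NC rational multiplier $\fb$. In this case $\Pi(\zeta)$ is the dilation of a row contraction $T(\zeta)$ on a finite--dimensional space $\cH_\mu$. It is shown there that a singular summand is shared by at most $\dim\cH_\mu$ of the $\Pi(\zeta)$, and mutual singularity is derived under irreducibility and non-degeneracy assumptions. The main tool is that a summand of $\Pi(\zeta)$ makes $\zeta$ an eigenvalue of $\fb$ at a boundary point of the row-ball. This spectral analysis was refined by Martin and Shamovich \cite{MS}. To our knowledge the conjecture has remained open, even for rational inner multipliers. In this paper we show that it is false, and we prove sharp substitutes for both rational and general multipliers.

\subsection{Reader's Guide}

Section \ref{s:back} fixes notation and states the results that we quote. Section \ref{s:rat} treats rational multipliers. Theorem \ref{t:finite} shows, with no further hypothesis, that the conjecture holds outside a finite set of pairs $(\zeta,\xi)$. Theorem \ref{t:mult} shows that the dilation of an irreducible $n\times n$ row co-isometry occurs at most $n$ times in the whole family $\Pi(\zeta)$, and that rational inner multipliers realize every distribution of $n$ copies around the circle. Example \ref{e:counter} is an explicit counterexample to the conjecture. It also shows that one assertion of \cite{JMS} needs a stronger hypothesis (Remark \ref{r:JMS}).

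Section \ref{s:gen} contains the main result, Theorem \ref{t:main}, which characterizes the sets $\{\zeta : S\not\perp\Pi(\zeta)\}$. For Cuntz row isometries $S$ they are exactly the $F_\sigma$ sets, and for singular $S$ they are exactly the $F_\sigma$ sets of measure zero. Section \ref{s:inner} shows that the equivalence of ``$b$ is inner'' and ``$\Pi(1)$ is singular'', proved for rational $b$ in \cite[Section 3]{JMS}, fails in both directions in general. It follows that two notions of singularity which are identified in \cite{JM-ncld} are different (Remark \ref{r:two}). Theorem \ref{t:main} settles the conjecture under either of them.

\section{Background}\label{s:back}

Throughout, $d\geq2$, Hilbert spaces are separable, inner products are conjugate linear in the first argument, and $\partial\D$ carries normalized Lebesgue measure.

\subsection{Fock spaces and right multipliers}

For a countable alphabet $\Sigma$, the Fock space $\bH^2_\Sigma$ is the Hilbert space of formal series with the words in $\Sigma$ as orthonormal basis. Its norm is $\|\cdot\|_2$, and $\bH^2_d$ corresponds to $\Sigma=\{z_1,\dots,z_d\}$. The left multiplications $L_k$ by $z_k$ generate the unital norm-closed algebra $\mathbb{A}_d$ and the weak$-*$ closed algebra $\mult$. For a matrix $A$ of series, $\|A\|_R$ denotes the norm of $R_A:G\mapsto GA$ on rows with entries in Fock space. Reversing all words is denoted $b\mapsto b^\mrt$, so that $\|b(L)\|=\|b^\mrt\|_R$. A multiplier $b\in[\mult]_1$ is inner, \emph{i.e.} isometric, if and only if $\|b\|_2=1$.

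If $\Sigma\subseteq\Sigma'$, and $G,G'\in\bH^2_{\Sigma'}$ involve no word ending in a letter of $\Sigma$, then
\begin{equation}\label{tensor}
\ip{GP}{G'P'}=\ip{G}{G'}\ip{P}{P'};\qquad P,P'\in\bH^2_\Sigma .
\end{equation}
This identifies $\bH^2_{\Sigma'}$ with a tensor product $\mathcal{E}\otimes\bH^2_\Sigma$, in which right multipliers over $\Sigma$ act on the second factor. In particular $\|\cdot\|_R$ is unchanged when letters are added. We also use the mirror image of (\ref{tensor}), with beginnings in place of endings.

\subsection{Row isometries}

A row isometry $S=(S_1,\dots,S_d)$ is \emph{Cuntz} if $\sum S_kS_k^*=I$. If $S$ is Cuntz, $V$ is a row isometry and $X$ is an \emph{intertwiner}, $XS_k=V_kX$, then $X=\sum V_kXS_k^*$, so that also $XS_k^*=V_k^*X$. By polar decomposition, $S\perp V$ if and only if every intertwiner is zero.

A vector $y$ is \emph{weak$-*$ continuous} for $S$ if $p\mapsto\ip{y}{p(S)y}$ extends to a weak$-*$ continuous functional on $\mult$. These vectors form a closed invariant subspace, which contains the range of every bounded $X$ with $XL_k=S_kX$ \cite[Theorem 2.7]{DLP}. We call $S$ \emph{absolutely continuous} if all vectors are weak$-*$ continuous, and \emph{singular} if it has no non-zero absolutely continuous direct summand. The singular part $S_s$ is the largest singular summand. It is Cuntz, and it is the sum of the dilation type and von Neumann type summands in Kennedy's decomposition \cite{Kennedy}.

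\subsection{Clark measures}\label{ss:clark}

Let $b\in[\mult]_1$ be non-constant, let $\mu_\zeta$ be the NC Clark measure of $\ov\zeta b$, and let $\Pi(\zeta)$ be its GNS row isometry \cite{JM-AC,JMS}. If $\psi$ is an automorphism of $\D$, the Clark measure of $\ov{\psi(\zeta)}\,\psi\circ b$ is a positive multiple of $\mu_\zeta$. Our statements about a given $b$ are invariant under this change of parameter, so we assume that $b(0)=0$. The $\mu_\zeta$ are then the states determined by
\begin{equation}\label{moments}
\sum_\om\ov{\mu_\zeta(L^\om)}\,z^\om=(1-\ov\zeta c)^{-1},\qquad c:=b^\mrt .
\end{equation}
Write $\mu(p^*p)$ for $\mu(p(L)^*p(L))$. Integrating (\ref{moments}) gives the NC form of Aleksandrov's disintegration formula: for free polynomials $p$,
\begin{equation}\label{average}
\int_{\partial\D}\mu_\zeta(p^*p)\,d\zeta=\|p\|_2^2 .
\end{equation}
If $\|(1-c)^{-1}\|_R<\infty$, then expanding in monomials gives, for $p\in\mathbb{A}_d$ and $q:=p(1-c)^{-1}$,
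\begin{equation}\label{form}
\mu_1(p^*p)=2\,\mathrm{Re}\,\ip{p}{q}-\|p\|_2^2=\|q\|_2^2-\|qc\|_2^2 .
\end{equation}

Let $T$ be a row contraction and $x$ a unit vector. Then $L^\om\mapsto\ip{x}{T^\om x}$ is the Clark measure $\mu_1$ of some $b\in[\mult]_1$ with $b(0)=0$. For $\zeta\in\C$ set
$$U_\zeta:=I+(\zeta-1)xx^*,\qquad T(\zeta):=(U_\zeta T_1,\dots,U_\zeta T_d),\qquad \Ad_T(A):=\sum_kT_kAT_k^* .$$
The subspace $\bigvee T(\zeta)^\om x$ does not depend on $\zeta$. Inserting $I=xx^*+U_0$ between the factors of $T^\om$ shows that
\begin{equation}\label{real}
b^\mrt=\sum_{k,\om}\ip{T_kT(0)^\om x}{x}\,z_kz^\om,\qquad\mbox{and hence}\qquad\mu_\zeta(L^\om)=\ip{x}{T(\zeta)^\om x}\quad(\zeta\in\partial\D).
\end{equation}
In particular, if $V:=\Pi(1)$ and $x$ is its GNS cyclic vector, we can and will identify $\Pi(\zeta)$ with $V(\zeta)$.

Let $\Delta:=\lim_m\Ad^m_{T(0)}(I)$. Since $xx^*\leq I-T(0)T(0)^*$, we have
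\begin{equation}\label{defect}
\sum_\om T(0)^\om xx^*(T(0)^{\om})^*\leq I-\Delta,
\end{equation}
with equality if $T$ is a row co-isometry. This has two consequences.
\begin{itemize}
\item[(P1)] \emph{If $b$ is inner, every $\Pi(\zeta)$ is Cuntz.} Indeed, (\ref{real}) and (\ref{defect}) give $1=\|b\|_2\leq\|V^*x\|$, so the cyclic vector $x$ lies in $\Ran V$.
\item[(P2)] \emph{If $T$ is finite--dimensional and $x$ is $T-$cyclic, then $\Delta=0$. If $T$ is also a row co-isometry, then $b$ is inner.} Indeed $\Delta=\Ad^m_{T(0)}(\Delta)$ implies $\Delta\leq\|\Delta\|\Delta$. A non-zero $\Delta$ would thus have eigenvalue $1$, and by (\ref{defect}) the eigenvector would be orthogonal to every $T(0)^\om x$. In the co-isometric case (\ref{real}) now gives $\|b\|_2=1$.
\end{itemize}

\subsection{NC rational multipliers}

A tuple of matrices is \emph{irreducible} if it has no non-trivial common invariant subspace, whereas a row isometry is irreducible if it has no non-trivial reducing subspace. Let $F$ be an irreducible row co-isometry on $\C^n$. Its minimal row isometric dilation $S_F$ is an irreducible, singular Cuntz row isometry \cite{DKS}, \cite[Section 3.1]{JMS}. The following summarizes what we need from \cite[Theorem A]{JMS-rat}, \cite[Sections 3 and 5]{JMS} and \cite[Theorems 6.5 and 6.8]{DKS}.

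\begin{thmA}\label{t:A}
A multiplier $\fb\in[\mult]_1$ is NC rational if and only if its Clark measure arises as above from a finite--dimensional pair $(T,x)$. In this case the $\bH^2_d-$norms of the homogeneous parts of $\fb$ decay exponentially. One can take $T$ to be the compression of $V$ to the finite--dimensional space $\cH_\mu:=\bigvee V^{*\om}x$, and then $x$ is $T-$cyclic. Each $\Pi(\zeta)_s$ is a finite direct sum of row isometries $S_F$, and $S_F$ occurs if and only if $F^*$ is unitarily equivalent to the restriction of $T(\zeta)^*$ to an invariant subspace.
\end{thmA}

\section{Clark--Cuntz perturbations of rational multipliers}\label{s:rat}

\begin{thm}[NC rational Aronszajn--Donoghue]\label{t:finite}
Let $\fb\in[\mult]_1$ be NC rational. Then $\Pi(\zeta)_s\perp\Pi(\xi)_s$ for all but finitely many pairs of distinct points $\zeta,\xi\in\partial\D$. If the tuple $T(\zeta)$ on $\cH_\mu$ is irreducible, then $\zeta$ belongs to no exceptional pair.
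\end{thm}

Before proving this we show that exceptional pairs exist, and that they can be placed anywhere on the circle.

\subsection{Multiplicities}

Fix an irreducible row co-isometry $F$ on $\C^n$, and let $m_b(\zeta)$ be the multiplicity of $S_F$ in $\Pi(\zeta)$.

\begin{thm}\label{t:mult}
\begin{enumerate}
\item[(i)] For every $b\in[\mult]_1$ we have $\sum_{\zeta\in\partial\D}m_b(\zeta)\leq n$.
\item[(ii)] If $\fb$ is NC rational, then $m_\fb(\zeta)=\dim\Ker(\zeta I-\fb(F^\mrt))$, where $F^\mrt:=(F_1^\mrt,\dots,F_d^\mrt)$.
\item[(iii)] Given any $\zeta_1,\dots,\zeta_n\in\partial\D$, there is an NC rational inner $\fb$ with $m_\fb(\zeta)=\#\{i:\zeta_i=\zeta\}$ for all $\zeta$.
\end{enumerate}
\end{thm}

That $m_\fb(\zeta)>0$ makes $\zeta$ an eigenvalue of $\fb(F^\mrt)$ is the result of \cite[Section 5.1]{JMS} and \cite{MS} mentioned in the introduction.

Let $\Phi:=\Ad_F$, and let $\rho$ be a density matrix with $\tr\rho\,\Phi(A)=\tr\rho A$ for all $A$. The range of $\rho$ is $F^*-$invariant, and so is the top eigenspace of any self-adjoint fixed point of $\Phi$. Hence $\rho$ is invertible, the fixed points of $\Phi$ are scalar, and
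\begin{equation}\label{range}
\Ran(\Phi-\mathrm{id})=\{A:\tr\rho A=0\}.
\end{equation}
Moreover,
\begin{equation}\label{nobounded}
\|p(F)y\|\leq C\|p\|_2\ \mbox{ for all polynomials }p\qquad\Longrightarrow\qquad y=0,
\end{equation}
because the hypothesis makes $\sum_m\Phi^m(yy^*)$ converge, while $\tr\rho\,\Phi^m(yy^*)=\ip{y}{\rho y}$ for all $m$. The next lemma is a form of the correspondence between intertwiners and fixed points in \cite{BJKW}.

\begin{lemma}\label{l:Y}
Let $\cY_\zeta$ be the space of all $y\in\C^n$ such that $\|p(F)y\|^2\leq C_y\,\mu_\zeta(p^*p)$ for all polynomials $p$. Then $\cY_\zeta$ consists of the vectors $X^*x$, where $X$ maps $\C^n$ into the GNS space and $X=\sum V(\zeta)_kXF_k^*$. Moreover $\dim\cY_\zeta=m_b(\zeta)$.
\end{lemma}

\begin{proof}
We have $y\in\cY_\zeta$ if and only if there is a bounded, necessarily unique, $X$ with $X^*x=y$ and $X^*V(\zeta)_k=F_kX^*$. Vectors in $\Ker V(\zeta)^*$ are wandering, so such an $X^*$ annihilates them by (\ref{nobounded}). The last relation is therefore equivalent to $X=\sum V(\zeta)_kXF_k^*$. Given a solution of this equation, $S_F^\om h\mapsto V(\zeta)^\om Xh$ is consistently defined, with norm at most $\|X\|$, on the increasing subspaces $\bigoplus_{|\om|=m}S_F^\om\C^n$. So $X$ extends uniquely to an intertwiner of $S_F$ with $V(\zeta)$. Conversely, every intertwiner restricts to a solution. The space of intertwiners has dimension $m_b(\zeta)$.
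\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mult}]
(i) Let $y=X^*x\in\cY_\zeta$ and $y'=X'^*x\in\cY_\xi$. Since $U_\zeta^*X=\sum V_kXF_k^*$, and similarly for $X'$,
$$\Phi(X^*X')=X^*U_\zeta U_\xi^*X'=X^*X'+(\zeta\ov\xi-1)\,yy'^* .$$
If $\zeta\neq\xi$, then (\ref{range}) gives $\ip{y'}{\rho y}=0$. The spaces $\cY_\zeta\subseteq\C^n$ are thus mutually orthogonal in the inner product defined by $\rho$.

(ii) We can assume $\zeta=1$. By Theorem \ref{t:A}, $c=\fb^\mrt\in\mathbb{A}_d$, and $r\mapsto c(rF)$ is analytic near $\ov\D$. Since $c(F)=\fb(F^\mrt)^\mrt$, it suffices to show that $\cY_1=\Ker(I-c(F))$. For $0<r<1$ let $\nu_r$ be the Clark measure of $r\fb$. Then $\nu_r\to\mu_1$ weak$-*$ as $r\uparrow1$, and by (\ref{form}),
$$(1-r^2)\|q\|_2^2\leq\nu_r(p^*p)\leq\|q\|_2^2;\qquad p=q(1-rc)\in\mathbb{A}_d .$$
Let $y\in\cY_1$. Fixing a polynomial $q$ and letting $r\uparrow1$ in the upper bound gives $\|q(F)(I-c(F))y\|^2\leq C_y\|q\|_2^2$. Hence $c(F)y=y$ by (\ref{nobounded}). Conversely, if $c(F)y=y$, then $\|(I-rc(rF))y\|\leq C(1-r^2)$. Fix a polynomial $p$ and put $q=p(1-rc)^{-1}$. Since $\|q(rF)\|\leq(1-r^2)^{-1/2}\|q\|_2$, the lower bound gives
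$$\|p(rF)y\|=\|q(rF)(I-rc(rF))y\|\leq C\,\nu_r(p^*p)^{1/2}.$$
Letting $r\uparrow1$ shows that $y\in\cY_1$.

(iii) We reverse the proof of (i) by a lurking isometry argument. Choose a basis $y_1,\dots,y_n$ of $\C^n$ with $\ip{y_j}{\rho y_i}=0$ for $i\neq j$. Consider the self-adjoint block matrices $\Gamma=[\Gamma_{ij}]$ such that
\begin{equation}\label{gram}
\Phi(\Gamma_{ij})=\Gamma_{ij}+(\zeta_i\ov{\zeta_j}-1)\,y_iy_j^*\qquad\mbox{and}\qquad\Gamma\geq[y_iy_j^*].
\end{equation}
These exist: solve for the off-diagonal blocks by (\ref{range}), and take the diagonal blocks to be a large multiple of $I$. Choose such a $\Gamma$ of least trace. By the inequality in (\ref{gram}), there are maps $X_i:\C^n\to\cH$ and a unit vector $x\in\cH$ with $X_i^*X_j=\Gamma_{ij}$ and $X_i^*x=y_i$, where $\cH$ is spanned by $x$ and the ranges of the $X_i$. Put $U_i:=U_{\zeta_i}$. By the equation in (\ref{gram}), the assignment
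$$U_i^*X_ih\ \mapsto\ (X_iF_1^*h,\dots,X_iF_d^*h)$$
preserves inner products. It extends to an isometry $T^*:\cH\to\cH\otimes\C^d$. Thus $T$ is a row co-isometry and $T(\zeta_i)_k^*X_i=X_iF_k^*$.

We claim that $x$ is $T-$cyclic. Let $P$ project onto $(\bigvee T^\om x)^\perp$. This subspace is $T^*-$invariant and orthogonal to $x$, so $J:=\Ad_T(P)-P\geq0$ and
$$\Phi(X_i^*PX_j)=X_i^*PX_j+X_i^*U_iJU_j^*X_j .$$
Taking $i=j$ and pairing with $\rho$ gives $JU_i^*X_i=0$. So each $X_i^*PX_j$ is fixed by $\Phi$. As $I-P\geq xx^*$, the matrix $[X_i^*(I-P)X_j]$ also satisfies (\ref{gram}). Minimality of the trace forces $PX_i=0$ for all $i$, and so $P=0$.

By Theorem \ref{t:A} and (P2), the multiplier $\fb$ of $(T,x)$ is NC rational and inner. Finally $p(F)y_i=X_i^*p(T(\zeta_i))x$, and $\|p(T(\zeta_i))x\|^2\leq\mu_{\zeta_i}(p^*p)$ by (\ref{real}) and dilation. Hence $y_i\in\cY_{\zeta_i}$, so that $m_\fb(\zeta)\geq\#\{i:\zeta_i=\zeta\}$. Equality follows from (i).
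\end{proof}

\begin{eg}\label{e:counter}
Let $x=e_1\in\C^4$, let $T_k=0$ for $k>2$, and let
$$T_1^*=\frac12\begin{pmatrix}\sqrt2&0&0&0\\1&0&0&0\\0&0&0&1\\0&0&2&0\end{pmatrix},\qquad
T_2^*=\frac12\begin{pmatrix}0&0&0&-\sqrt2\\0&0&0&-1\\-1&0&0&0\\0&2&0&0\end{pmatrix}.$$
Then $T$ is a row co-isometry and $x$ is cyclic for both $T$ and $T^*$, so this is the pair of Theorem \ref{t:A} \cite[Section 3.1]{JMS}. Formula (\ref{real}) gives the NC rational inner
$$\fb=\frac1{\sqrt2}\Big(z_1+z_2\,(2-z_1^2+z_2^2)^{-1}(z_1z_2-z_2z_1)\Big).$$
Consider the irreducible row co-isometry with non-zero components
$$F_1=\frac1{\sqrt2}\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad F_2=\frac1{\sqrt2}\begin{pmatrix}0&-1\\1&0\end{pmatrix},$$
and the unit vectors $p=(\sqrt2e_1+e_2)/\sqrt3$ and $q_\pm=(e_3\mp\sqrt2e_4)/\sqrt3$. The tuple $T(1)^*$ acts as $F^*$ on the orthonormal pair $(p,q_+)$, and $T(-1)^*$ acts as $F^*$ on $(q_-,p)$. The other composition factors of $T(\pm1)^*$ are the scalar pairs $(\pm1/\sqrt2,0)$ and $(0,0)$, which are not isometric. By (P1), Theorem \ref{t:A} and Theorem \ref{t:mult}(i),
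$$\Pi(1)\simeq S_F\simeq\Pi(-1).$$
In agreement with Theorem \ref{t:mult}(ii), $\fb(F^\mrt)=\mathrm{diag}(1,-1)$.
\end{eg}

\begin{remark}\label{r:JMS}
The NC rational Aronszajn--Donoghue theorem of \cite[Section 5.2]{JMS} asserts, in part, that $\Pi(\zeta)\perp\Pi(\xi)$ for all $\xi\neq\zeta$ if $\fb$ is inner, $\Pi(\zeta)$ is irreducible and $\fb$ does not vanish identically at scalar points. Example \ref{e:counter} satisfies these hypotheses, so this is not correct as stated. The argument there passes from $\Pi(\zeta)\simeq\Pi(\xi)$ to $T(\zeta)\simeq T(\xi)$, which is justified when $T(\zeta)$ itself is irreducible. In that case Theorem \ref{t:finite} shows that no condition at scalar points is needed.
\end{remark}

\subsection{Proof of the NC rational Aronszajn--Donoghue theorem}

Let $(T,x)$ be as in Theorem \ref{t:A}, and write $Z\otimes A=\sum Z_k\otimes A_k$. Let $\Omega_\ell$ be the Zariski open set of $d-$tuples $Z$ of $\ell\times\ell$ matrices for which $I-Z\otimes T(0)^*$ is invertible. By (\ref{real}), $\fb(Z)=(I\otimes x^*)(I-Z\otimes T(0)^*)^{-1}(Z\otimes T^*x)$ on $\Omega_\ell$. As in \cite[Section 5]{JMS}, the matrix determinant lemma gives
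\begin{equation}\label{det}
\det(I-Z\otimes T(\zeta)^*)=\det(I-Z\otimes T(0)^*)\,\det(I-\ov\zeta\,\fb(Z)).
\end{equation}
Let $\Xi$ be the tuple of generic $\ell\times\ell$ matrices, whose entries are independent commuting variables. By Amitsur's theorem, the ring of central quotients of the algebra generated by $\Xi$ is a division algebra of degree $\ell$ over its center $\Bbbk$ \cite[Chapter 3]{Rowen}. It contains $\fb(\Xi)$. Bre\v{s}ar and Vol\v{c}i\v{c} \cite{BV} use prime sizes to show that rational functions have distinct eigenvalues, and the next lemma takes this idea one step further.

\begin{lemma}\label{l:indep}
For all large primes $\ell$, any two distinct eigenvalues of $\fb(\Xi)$ are algebraically independent over $\C$.
\end{lemma}

\begin{proof}
Since $\fb\neq0$, there is a size $\ell_0$ at which $\fb(\Xi)$ is non-zero, hence invertible. As $\fb(0)=0$, the characteristic polynomial of $\fb(Z)$ is non-constant on $\Omega_{\ell_0}$. Let $\ell\geq2\ell_0$ be prime. Considering the points $Z\oplus Z'\oplus0$ shows that the characteristic polynomials of $\fb$ on $\Omega_\ell$ form a set of dimension at least two. So the eigenvalues of $\fb(\Xi)$ generate a field of transcendence degree at least two over $\C$.

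In particular $\fb(\Xi)$ is not scalar. The degree of the subfield $\Bbbk(\fb(\Xi))$ over $\Bbbk$ divides $\ell$, and so equals $\ell$. The characteristic polynomial is therefore irreducible over $\Bbbk$, and its Galois group contains an $\ell-$cycle. If $\la\neq\la'$ are roots, some power $\tau$ of this cycle is an $\ell-$cycle with $\tau\la=\la'$. The roots do not lie in $\C$. If $\la,\la'$ were algebraically dependent, $\tau^{j+1}\la$ would be algebraic over $\C(\tau^j\la)$ for every $j$. Then all roots would be algebraic over $\C(\la)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:finite}]
Fix a prime $\ell\geq\dim\cH_\mu$ as in the lemma, let $N=d\ell^2=\dim\Omega_\ell$, and consider the variety
$$\cV:=\{(Z,\la,\la') : Z\in\Omega_\ell,\ \la\neq\la'\mbox{ are eigenvalues of }\fb(Z)\},\qquad\pi(Z,\la,\la'):=(\la,\la').$$
Suppose that $S_F$ occurs in $\Pi(\zeta)$ and $\Pi(\xi)$, where $\zeta\neq\xi$. By Theorem \ref{t:A} and (\ref{det}), $(Z,\zeta,\xi)\in\cV$ whenever $Z\in\Omega_\ell$ and $\det(I-Z\otimes F^*)=0$. The point $Z=F^\mrt\oplus0$ has these properties. Indeed, the adjoints of $F^\mrt\otimes F^*$ and $F^\mrt\otimes T(0)^*$ are the matrices of $\Ad_F$ and of $A\mapsto\sum T(0)_kAF_k^*$. The first map fixes $I$, and the powers of the second tend to zero by (P2). Hence $\dim\pi^{-1}(\zeta,\xi)\geq N-1$.

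It remains to see that each irreducible component $\cV_0$ of $\cV$ has only finitely many $\pi-$fibers of dimension at least $N-1$. This is clear if $\dim\cV_0<N$. The projection $\cV\to\Omega_\ell$ has finite fibers, so otherwise $\cV_0$ has dimension $N$ and dominates $\Omega_\ell$. The coordinates $\la,\la'$ are then distinct eigenvalues of $\fb(\Xi)$ in the function field of $\cV_0$, and $\pi|_{\cV_0}$ is dominant by Lemma \ref{l:indep}. Its fibers have dimension $N-2$ outside a proper closed set $C\subset\C^2$. The set $\pi^{-1}(C)\cap\cV_0$ has dimension at most $N-1$, so it contains only finitely many fibers of dimension $N-1$.

Now suppose that $F:=T(\zeta)$ is irreducible and that $(\zeta,\xi)$ is exceptional. By Theorem \ref{t:A}, $F$ is a row co-isometry and there is a unitary $X$ with $XF_kX^*=T(\xi)_k=UF_k$, where $U:=U_{\xi\ov\zeta}\neq I$. Put $X':=U^*X$, so that $F_kX=X'F_k$. The spectral projections $P,P'$ of $X,X'$ at any point of $\partial\D$ then satisfy $\Phi(P)=P'$, and so $\tr\rho P=\tr\rho P'$. For $g\in\Ran P$ and $h\in\Ran P'$ we have $\ip gh=\ip{Xg}{Xh}=\ip{g}{Uh}$, so $\ip gx\ip xh=0$. One of the two ranges is therefore orthogonal to $x$, and it is then contained in the other. Since $\rho$ is invertible, $P=P'$. Thus $X=X'$, a contradiction.
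\end{proof}

\section{Exceptional sets for general multipliers}\label{s:gen}

For $b\in[\mult]_1$ and a Cuntz row isometry $S$, let
$$E(b,S):=\{\zeta\in\partial\D : S\not\perp\Pi(\zeta)\}.$$

\begin{thm}[NC Aronszajn--Donoghue]\label{t:main}
Let $E\subseteq\partial\D$.
\begin{enumerate}
\item[(a)] $E=E(b,S)$ for some $b\in[\mult]_1$ and some Cuntz $S$ if and only if $E$ is an $F_\sigma$ set.
\item[(b)] $E=E(b,S)$ for some $b\in[\mult]_1$ and some singular $S$ if and only if $E$ is an $F_\sigma$ set of Lebesgue measure zero.
\end{enumerate}
In both cases one can take $b$ inner, with $S$ and all $\Pi(\zeta)$ irreducible, so that $\Pi(\zeta)\simeq S$ exactly when $\zeta\in E$.
\end{thm}

\begin{cor}\label{c:main}
For every $b\in[\mult]_1$ and $\xi\in\partial\D$, we have $\Pi(\zeta)_s\perp\Pi(\xi)_s$ for all $\zeta$ outside an $F_\sigma$ null set, and every $F_\sigma$ null set containing $\xi$ is the exact exceptional set for some inner $b$. There is also an inner $b$ for which all $\Pi(\zeta)$, $\zeta\in\partial\D$, are irreducible and unitarily equivalent.
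\end{cor}

\subsection{Spectral averaging}

We first prove necessity in Theorem \ref{t:main}. Let $(e_i)$ and $(e'_j)$ be orthonormal bases for the spaces of $V$ and $S$. The sets
$$C_{i,j,m}:=\{(\zeta,X) : \zeta\in\partial\D,\ \|X\|\leq1,\ XS_k=U_\zeta V_kX\mbox{ for all }k,\ |\ip{e_i}{Xe'_j}|\geq1/m\}$$
are compact and metrizable, with the weak operator topology on $X$. Their projections to $\partial\D$ have union $E(b,S)$, which is therefore an $F_\sigma$ set.

Suppose that one of these projections, $E_0$, has positive measure. A continuous surjection of compact metric spaces has a Borel section, which gives a Borel family of non-zero contractive intertwiners $X_\zeta$, $\zeta\in E_0$. Put $y_\zeta:=X_\zeta^*x$. Then $p(S)y_\zeta=X_\zeta^*p(V(\zeta))x$, so $\|p(S)y_\zeta\|^2\leq\mu_\zeta(p^*p)$. For a Borel set $B\subseteq E_0$ let $y_B:=\int_By_\zeta\,d\zeta$. By (\ref{average}), $\|p(S)y_B\|\leq\|p\|_2$. So every $y_B$ lies in the closed invariant subspace of weak$-*$ continuous vectors, and hence so does almost every $y_\zeta$. For such $\zeta$, the space $\bigvee S^\om y_\zeta=\ov{\Ran X_\zeta^*}$ is a non-zero reducing subspace on which $S$ is absolutely continuous. Thus $S$ is not singular. \qed

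\medskip

For the converse we build $b^\mrt$ in infinitely many letters, adding two letters at each stage, and then encode these letters in $z_1,z_2$. The row isometries $\Pi(\zeta)$ will be inductive limits of left shifts, and we study these limits first.

\subsection{Inductive limits of left shifts}

Let $\sigma_0,\sigma_1,\dots$ be letters, and put $\Sigma_n:=\{\sigma_0,\dots,\sigma_{2n}\}$, $s_n:=\sigma_{2n+1}$ and $t_n:=\sigma_{2n+2}$.

\begin{defn}
A \emph{chain} is a sequence $g=(g_n)_{n\geq0}$ of unit vectors $g_n\in\bH^2_{\Sigma_{n+1}}$ such that every word of $g_n$ begins with $s_n$.
\end{defn}

By (\ref{tensor}), $h\mapsto hg_n$ is an isometry of $\bH^2_{\Sigma_n}$ into $\bH^2_{\Sigma_{n+1}}$. Let $\cK_g$ be the inductive limit, with embeddings $\iota_n:\bH^2_{\Sigma_n}\to\cK_g$. Left multiplication by $\sigma_k$ defines isometries $W_k$ on $\cK_g$, and $\sum_kW_kW_k^*=I$ because no $g_n$ has a constant term. Then
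$$V_1:=\sum_{k\geq0}W_{k+1}W_k^*,\qquad V_2:=W_0$$
form a Cuntz pair with $V_1^kV_2=W_k$. Let $S_g$ be the minimal row isometric dilation of the $d-$tuple $(V_1,V_2,0,\dots,0)$. It is Cuntz, and its first two components restrict to $V_1,V_2$ on $\cK_g$. The following criterion is modelled on Kakutani's theorem \cite{Kak}; compare the chain representations of \cite{Kaw}.

\begin{lemma}\label{l:kak}
Each $S_g$ is irreducible, and $S_g\simeq S_{g'}$ if and only if $\sum_n(1-|\ip{g_n'}{g_n}|)<\infty$.
\end{lemma}

\begin{proof}
Let $X$ intertwine $S_g$ with $S_{g'}$, and let $X_0:\cK_g\to\cK_{g'}$ be its compression. Then $X_0=\sum V_k'X_0V_k^*$, so $X_0$ intertwines the $V_k$, and hence the $W_k$ and their adjoints. Also $X_0$ determines $X$, since $\ip{S_{g'}^{\om'}h'}{XS_g^\om h}=\delta_{\om,\om'}\ip{h'}{X_0h}$ for $h\in\cK_g$, $h'\in\cK_{g'}$ and $|\om|=|\om'|$.

The vector $\iota_n1$ lies in $\Ran W_{2n+1}$, so $\Ran\iota_n$ reduces $W_0,\dots,W_{2n}$. These act there as the left shifts, which form an irreducible family. Hence $\iota_n'^*X_0\iota_n=\gamma_nI$ for scalars $\gamma_n$, and $\gamma_n=\gamma_{n+1}\ip{g_n'}{g_n}$. If $g=g'$ then $\gamma_n$ is constant and $X$ is scalar. In general, if $X\neq0$, then for some $n$ we have $0<|\gamma_n|\leq\|X\|\prod_{m\geq n}|\ip{g_m'}{g_m}|$, and the series converges.

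Conversely, suppose that it converges. Multiplying the $g_n'$ by unimodular constants does not change $W'$ up to unitary equivalence, so assume $\ip{g_n'}{g_n}\geq0$. For $h\in\bH^2_{\Sigma_n}$ the sequence $\iota_m'(hg_n\cdots g_{m-1})$ is Cauchy, since its terms of index $m<m'$ have inner product $\|h\|_2^2\prod_{m\leq j<m'}\ip{g_j'}{g_j}$. Sending $\iota_nh$ to the limit defines an isometric intertwiner of $W$ with $W'$. It is unitary because $W'$ is irreducible, and so $S_g\simeq S_{g'}$.
\end{proof}

We will use chains of a special form. Let $\Sigma$ be a finite alphabet and $s,t$ two further letters. A \emph{marker} is a series
$$\kappa=s\,k_1(t)\,s\,k_2(t)\cdots s\,k_N(t)\,s,$$
where the $k_j$ are unit vectors in the classical Hardy space $H^2$. By (\ref{tensor}), for $P\in\bH^2_\Sigma$, right multiplication by $\kappa P$ and left multiplication by $P\kappa$ are each $\|P\|_2$ times an isometry. For $P,Q\in\bH^2_\Sigma$ with $\|P\|_2<1$ define
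$$g_\kappa[P,Q]:=(1-\kappa P)^{-1}\kappa Q=\sum_{j\geq0}(\kappa P)^j\kappa Q .$$
Different terms of this sum contain different numbers of letters $s$, so
\begin{equation}\label{gip}
\ip{g_\kappa[P,Q]}{g_\kappa[P',Q']}=\frac{\ip{Q}{Q'}}{1-\ip{P}{P'}} .
\end{equation}
In particular $g_\kappa[P,Q]$ is a unit vector when $\|P\|_2^2+\|Q\|_2^2=1$.

\begin{lemma}\label{l:sing}
Let $g$ be a chain with $g_n=g_{\kappa_n}[P_n,Q_n]$, where $\kappa_n$ is a marker in $s_n,t_n$, and suppose that $\iota_nP_n\to e\neq0$. Then $S:=S_g$ is singular. Moreover, no $y\neq0$ satisfies $\sum_\om|\ip{S^\om W_0e}{y}|^2<\infty$. In particular $W_0e$ is $S-$cyclic.
\end{lemma}

\begin{proof}
Given $u\in\cK_g$, choose $u_n\in\bH^2_{\Sigma_n}$ with $\iota_nu_n\to u$, and let $p_n:=u_n\kappa_n$. Truncating $u_n$ and the factors of $\kappa_n$ approximates $p_n$ by polynomials in the left multiplier norm. Let $h,h'\in\bH^2_{\Sigma_n}$. Using $g_n=\kappa_nQ_n+\kappa_nP_ng_n$ and counting letters $s_n$,
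$$\ip{\iota_nh'}{p_n(W)\iota_nh}=\ip{h'\kappa_nP_ng_n}{u_n\kappa_nhg_n}=\ip{h'}{u_n}\ip{P_n}{h}.$$
Hence $p_n(W)\to ue^*$ in the weak operator topology, and this persists when the $p_n$ are replaced by sufficiently long truncations. Now substitute $z_1^kz_2$ for $\sigma_k$. We obtain polynomials $q_nz_2$, bounded in $\mult$ by Popescu's von Neumann inequality \cite{Pop}, such that all words of $q_n$ have length greater than $2n$. Thus $q_nz_2\to0$ weak$-*$ and $q_n\to0$ weakly in $\bH^2_d$, whereas
$$q_n(S)S_2e=q_n(S)W_0e\ \longrightarrow\ \|e\|^2u\qquad\mbox{weakly.}$$
Taking $u=e$ shows that $e$ is not weak$-*$ continuous. As $S$ is irreducible, it is singular. If $y$ satisfies the summability condition, then $q\mapsto\ip{y}{q(S)W_0e}$ is bounded on $\bH^2_d$. Applying this functional to $z^\om q_n$ gives $y\perp S^\om u$ for all $\om$ and all $u\in\cK_g$, so $y=0$.
\end{proof}

\subsection{The inductive step}

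\begin{defn}
A \emph{stable pair} over a finite alphabet $\Sigma$ is a row $(c,a)$ of series without constant terms such that $G\mapsto(Gc,Ga)$ is an isometry and $\|(1-\la c)^{-1}\|_R<\infty$ for every $\la\in\ov\D$. We write $f_\la:=(1-\la c)^{-1}a$.
\end{defn}

For $|\la|=1$ and $q=p(1-\la c)^{-1}$ we have $\|pf_\la\|_2^2=\|q\|_2^2-\|qc\|_2^2$. By (\ref{moments}) and (\ref{form}),
\begin{equation}\label{fmom}
\sum_\om\ip{\om f_\la}{f_\la}\,\om=(1-\la c)^{-1};\qquad|\la|=1,
\end{equation}
where $\om$ runs over the words in $\Sigma$. Define
$$\cN:=(\bH^2_\Sigma\oplus\bH^2_\Sigma)\ominus\{(Gc,Ga):G\in\bH^2_\Sigma\},\qquad O_\la(h_1,h_2):=\la h_1f_\la+h_2 .$$

\begin{lemma}\label{l:O}
For $|\la|=1$, $O_\la$ is a unitary from $\cN$ onto $\bH^2_\Sigma$.
\end{lemma}

\begin{proof}
For $h\in\cN$ put $G:=\la h_1(1-\la c)^{-1}$ and $P:=O_\la h$. These two equations are equivalent to $(\ov\la G,P)=h+(Gc,Ga)$. The sum is orthogonal, so $\|P\|_2=\|h\|$. Given any $P$, let $G:=(I-\ov\la R_c^*)^{-1}R_a^*P$. Then $h:=(\ov\la G,P)-(Gc,Ga)$ lies in $\cN$, and $O_\la h=P$.
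\end{proof}

Call a polynomial $v(\la)=(h_\la,Q_\la)$ with coefficients in $\cN\oplus\bH^2_\Sigma$ \emph{admissible} if $\|v(\la)\|=1$ and $\|h_\la\|<1$ on $\partial\D$. We then put $P_\la:=O_\la h_\la$. By Lemma \ref{l:O} and the maximum principle, $\max_{\ov\D}\|P_\la\|_2<1$. The next proposition is the heart of the construction.

\begin{prop}\label{p:step}
Let $(c,a)$ be a stable pair over $\Sigma$, let $v$ be admissible and let $\eps>0$. There are a marker $\kappa$ and a stable pair $(\hat c,\hat a)$ over $\Sigma\cup\{s,t\}$ such that
$$\big\|\hat f_\la-f_\la\,g_\kappa[P_\la,Q_\la]\big\|_2<\eps\quad\mbox{for all }\la\in\ov\D,\qquad\mbox{and}\qquad\big\|\hat c|_{s=t=0}-c\big\|_2<\eps .$$
\end{prop}

We first obtain $f_\la g_\kappa[P_\la,Q_\la]$ exactly from a linear system in which $\la$ enters in $N+1$ places. We then merge these into a single place by assigning them to disjoint arcs in the variable $t$.

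\begin{proof}
\emph{Step 1: factoring $v$.} We can write
$$v(\la)=v_0\,\Theta_1(\la)\cdots\Theta_N(\la)\,J,\qquad\Theta_j(\la):=I+(\la-1)u_j^*u_j,$$
where $v_0,u_j\in\C^{1\times m}$ are unit rows and $J=(J_1,J_2,J_3)$ is an $m\times3$ matrix of series whose rows are orthonormal in $\cN\oplus\bH^2_\Sigma$. This is the Blaschke--Potapov factorization. To obtain it, let the rows of $J$ span the coefficients of $v$, so that $v=wJ$ for a polynomial row $w$ of norm one on $\partial\D$. If $w$ is non-constant, its normalized leading coefficient $u$ is orthogonal to $w(0)$. Then $w(\la)(I+(\la^{-1}-1)u^*u)$ is a polynomial of smaller degree, and we proceed by induction. By enlarging $m$ and adding a redundant factor we can assume $N\geq1$.

\emph{Step 2: the model system.} Consider rows $G=(G',G'',G_1,\dots,G_N)$ of length $M=2+Nm$ over $\bH^2_{\Sigma\cup\{s,t\}}$, where $G',G''$ are single entries and each $G_j$ has length $m$. Let $e',e''$ be the first two standard basis rows. Define an $M\times M$ matrix $A$ and a column $B$ by
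$$GA:=\big(G'c+G_NsJ_1,\ \ G'a+G_NsJ_2,\ \ G''sv_0,\ \ G_1s,\ \dots,\ G_{N-1}s\big),\qquad GB:=G_NsJ_3 .$$
By (\ref{tensor}) and the definition of $\cN$, the rows $G'(c,a,0)$ and $G_NsJ$ are orthogonal, with norms $\|G'\|_2$ and $\|G_N\|_2$. Hence
\begin{equation}\label{AB}
\|GA\|_2^2+\|GB\|_2^2=\|G\|_2^2 .
\end{equation}
No word of $GA$ ends in $t$. Let $D$ be a matrix with $M$ rows and entries in $H^2$, in the variable $t$, and let $\|D\|$ be the norm of the map $e\mapsto eD$ on $\C^{1\times M}$. By (\ref{tensor}), $\|AD\|_R\leq\|D\|$, and $\|GAD\|_2=\|GA\|_2$ if $D$ has orthonormal rows.

For unit vectors $k_1,\dots,k_N\in H^2$, with marker $\kappa$, put
$$\wt D(\la):=\mathrm{diag}\big(\la,\,1,\,k_1\Theta_1(\la),\dots,k_N\Theta_N(\la)\big);\qquad\la\in\ov\D .$$
We solve $G=e'+GA\wt D(\la)$. The last $N$ blocks express $G_1,\dots,G_N$ in terms of $G''$ and give $G_NsJ=G''\kappa v(\la)$. With $h_\la=(h_1,h_2)$, the first two equations become
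$$G'=1+\la(G'c+G''\kappa h_1),\qquad G''=G'a+G''\kappa h_2 .$$
Eliminating $G'$ gives $G''=f_\la+G''\kappa P_\la$. Since $GB=G''\kappa Q_\la$, we obtain
\begin{equation}\label{model}
e'\,(I-A\wt D(\la))^{-1}B=f_\la\,g_\kappa[P_\la,Q_\la].
\end{equation}
The same elimination applies with any row in place of $e'$, and only $1-\la c$ and $1-\kappa P_\la$ are inverted. Since $\|\kappa P_\la\|_R=\|P_\la\|_2$, it follows that
\begin{equation}\label{unif}
\|(I-A\wt D(\la))^{-1}\|_R\leq C,\qquad\mbox{with $C$ independent of $\la\in\ov\D$ and of }k_1,\dots,k_N .
\end{equation}

\emph{Step 3: reduction to rank one.} Let $\delta>0$ be small. Take disjoint arcs $I_1,\dots,I_N\subset\partial\D$ of measure $\delta$, and let $I_0$ be the rest of the circle. For $0\leq j\leq N$ let $\alpha_j$ be the outer function with $\alpha_j(0)>0$, $|\alpha_j|^2=1-N\delta$ on $I_j$ and $|\alpha_j|^2=\delta$ elsewhere. Let $\hat u_0:=e'$, and for $j\geq1$ let $\hat u_j$ be $u_j$ placed in the $j$th block. Then
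$$\alpha:=\sum_{j=0}^N\alpha_j(t)\,\hat u_j$$
has norm one almost everywhere on the circle, so $\cM:=H^2\alpha$ is a closed subspace of $H^2\otimes\C^{1\times M}$. Put $k_0:=1$, and for $j\geq1$ choose a unit vector $k_j\in H^2$ with $\int_{\partial\D\setminus I_j}|k_j|^2\leq\delta^2$.

Each $k_j\hat u_j$ is close to $\cM$ when $\delta$ is small. Indeed, $\beta:=\alpha_0(0)$ satisfies $\log\beta^2=(1-N\delta)\log(1-N\delta)+N\delta\log\delta$, so $\|\alpha-e'\|_2^2=2-2\beta\to0$. For $j\geq1$,
$$\Big\|\frac{k_j}{\alpha_j}\alpha-k_j\hat u_j\Big\|_2^2=\int|k_j|^2\big(|\alpha_j|^{-2}-1\big)\leq\frac{N\delta}{1-N\delta}+\delta .$$
Define $D(\la)$ by
$$eD(\la):=\big(I+(\la-1)P_\cM\big)\big(e\wt D(1)\big);\qquad e\in\C^{1\times M}.$$
If $e$ is orthogonal to every $\hat u_j$, then $e\wt D(1)\perp\cM$ and $eD(\la)=e\wt D(\la)$. Also $\hat u_j\wt D(\la)=\la k_j\hat u_j$. Therefore $\|D(\la)-\wt D(\la)\|\to0$ as $\delta\to0$, uniformly on $\ov\D$. By (\ref{unif}) and (\ref{model}), for small $\delta$ every $I-AD(\la)$ is an invertible right multiplier, and
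\begin{equation}\label{close}
\big\|\alpha(I-AD(\la))^{-1}B-f_\la\,g_\kappa[P_\la,Q_\la]\big\|_2<\eps;\qquad\la\in\ov\D .
\end{equation}

\emph{Step 4: the new pair.} By construction $D(\la)=D(0)+\la q\alpha$ for a column $q$ over $H^2$, and the rows of $D(0)$ are orthogonal to $\cM$. Set
$$\hat c:=\alpha(I-AD(0))^{-1}Aq,\qquad\hat a:=\alpha(I-AD(0))^{-1}B .$$
These series have no constant terms. Since $I-XY$ is invertible exactly when $I-YX$ is, $1-\la\hat c$ is an invertible right multiplier for $\la\in\ov\D$, and
$$(1-\la\hat c)^{-1}\hat a=\alpha(I-AD(\la))^{-1}B .$$
So (\ref{close}) is the first required estimate. Given $H\in\bH^2_{\Sigma\cup\{s,t\}}$, let $G:=H\alpha(I-AD(0))^{-1}$, so that $G=H\alpha+GAD(0)$. In the tensor decomposition (\ref{tensor}) for the letter $t$, these two summands lie in $\mathcal{E}\otimes\cM$ and $\mathcal{E}\otimes\cM^\perp$. Likewise $GAD(1)=GAD(0)+GAq\alpha$ is an orthogonal sum, and $D(1)$ has orthonormal rows. With (\ref{AB}) this gives
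$$\|H\|_2^2+\|GAD(0)\|_2^2=\|G\|_2^2=\|GAD(0)\|_2^2+\|GAq\|_2^2+\|GB\|_2^2 .$$
Thus $\|H\|_2^2=\|H\hat c\|_2^2+\|H\hat a\|_2^2$, and $(\hat c,\hat a)$ is a stable pair.

Finally, $P_\cM e'=\beta\alpha$ and $P_\cM e''=0$. Take $H=1$ and set $s=t=0$. Then $GA$ becomes $G'(c,a,0,\dots,0)$, so $G'=\beta+(1-\beta^2)G'c$ and
$$\hat c|_{s=t=0}=\beta G'c=\beta^2\big(1-(1-\beta^2)c\big)^{-1}c .$$
This tends to $c$ as $\delta\to0$.
\end{proof}

\begin{remark}\label{r:complete}
Any polynomial $v=(h,Q)$ with $\|v\|\leq1$ and $\|h\|<1$ on $\partial\D$ can be \emph{completed} to an admissible one. By the Fej\'er--Riesz theorem there is a scalar polynomial $\gamma$ with $|\gamma|^2=1-\|v\|^2$ on $\partial\D$. Add $\la\gamma(\la)Q'$ to $Q_\la$, where $Q'\in\bH^2_\Sigma$ is a unit vector orthogonal to $1$ and to the coefficients of $Q$. This leaves $h_\la$, $\ip{1}{Q_\la}$ and $v(0)$ unchanged.
\end{remark}

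\subsection{Proof of the NC Aronszajn--Donoghue theorem}\label{ss:proof}

Start with the stable pair $(c_0,a_0):=(0,\sigma_0)$ over $\Sigma_0$ and a summable sequence $\eps_n>0$. Given a stable pair $(c_n,a_n)$ over $\Sigma_n$, choose an admissible $v_n$ and apply Proposition \ref{p:step} with $\eps_n$ and the letters $s_n,t_n$. This produces a marker $\kappa_n$ and the pair $(c_{n+1},a_{n+1})$. Objects belonging to stage $n$ carry a subscript $n$, and we put $g_{n,\la}:=g_{\kappa_n}[P_{n,\la},Q_{n,\la}]$. For $|\la|=1$ the sequence $g(\la):=(g_{n,\la})_n$ is a chain. At $\la=0$ we have $f_{n,0}=a_n$, so
\begin{equation}\label{anorm}
\big|\,\|a_{n+1}\|_2-\|a_n\|_2\,\|g_{n,0}\|_2\big|<\eps_n .
\end{equation}

\begin{lemma}\label{l:limit}
For any choice of the $v_n$ there is $b\in[\mult]_1$, with $b(0)=0$ and $\|b\|_2^2=1-\lim\|a_n\|_2^2$, such that the following holds for all $\la\in\partial\D$. The limit $y_\la:=\lim\iota_nf_{n,\la}$ exists in $\cK_{g(\la)}$, and $\Pi(\ov\la)$ is unitarily equivalent to the restriction of $S_{g(\la)}$ to the invariant subspace generated by $W_0y_\la$.
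\end{lemma}

\begin{proof}
By the second estimate of Proposition \ref{p:step}, the $c_n$ converge coefficientwise to a series $c$ in the letters $\sigma_k$, and the part of $c$ over $\Sigma_n$ is within $\sum_{m\geq n}\eps_m$ of $c_n$. Hence $\|c\|_R\leq1$ and $\|c\|_2^2=\lim\|c_n\|_2^2=1-\lim\|a_n\|_2^2$. Let $b^\mrt$ be obtained from $c$ by substituting $z_2z_1^k$ for $\sigma_k$. The right multiplications by the words $z_2z_1^k$ form a pure row isometry on $\bH^2_d$, that is, a multiple of the right shifts in the letters $\sigma_k$. So the substitution preserves $\|\cdot\|_R$ as well as $\|\cdot\|_2$.

By the first estimate, $\iota_nf_{n,\la}$ is Cauchy, and (\ref{fmom}) gives $\sum_\om\ip{W^\om y_\la}{y_\la}\,\om=(1-\la c)^{-1}$. Let $S=S_{g(\la)}$ and $x=V_2y_\la$. For a non-empty word $\om$, $\ip{S^\om x}{x}$ vanishes unless $z^\om=z_2z_1^{k_1}\cdots z_2z_1^{k_j}$, and then it equals $\ip{W_{k_1}\cdots W_{k_j}y_\la}{y_\la}$. Therefore $\sum\ip{S^\om x}{x}z^\om=(1-\la b^\mrt)^{-1}$, and by (\ref{moments}) the vector $x$ represents $\mu_{\ov\la}$.
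\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Only sufficiency remains. Write $E^*:=\{\ov\zeta:\zeta\in E\}$ as the union of an increasing sequence of compact sets $E_k$. There are continuous functions $\chi_n:\partial\D\to[0,1]$ such that
\begin{equation}\label{chi}
\la\in E^*\ \Rightarrow\ \chi_n(\la)=0\mbox{ for all large }n,\qquad\la\notin E^*\ \Rightarrow\ \chi_n(\la)=1\mbox{ infinitely often.}
\end{equation}
If $E$ is empty take $\chi_n=1$. Otherwise assume every $E_k$ is non-empty, fix a continuous $\chi:\mathbb{R}\to[0,1]$ which equals $1$ on $[1,2]$ and vanishes off $(1/2,4)$, and enumerate the functions $\chi(2^j\,\mathrm{dist}(\la,E_k))$, $j,k\geq0$.

Let $r=0$ in case (a) and $r=1/2$ in case (b), and let $\eps_n:=2^{-n-2}$. Along with the construction we define a reference chain $g$, independent of $\la$, by
$$p_n:=g_0g_1\cdots g_{n-1}\quad(p_0:=1),\qquad g_n:=g_{\kappa_n}\big[rp_n,\sqrt{1-r^2}\big].$$
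Let $S:=S_g$. In $\cK_g$ we have $\iota_np_n=\iota_01$, so in case (b) $S$ is singular by Lemma \ref{l:sing}.

The unit vector $p_n$ is known at the start of stage $n$, and we choose $v_n$ as follows. By Lemma \ref{l:O},
$$w(\la):=\Big(r\,O_{n,\la}^{-1}p_n,\ \ \sqrt{1-r^2}\,\big(\sqrt{1-\chi_n(\la)^2}+\chi_n(\la)\sigma_0\big)\Big)$$
is a continuous function from $\partial\D$ to the unit sphere of $\cN_n\oplus\bH^2_{\Sigma_n}$. Let $\wt w$ be a Fej\'er mean of $w$ with $\|\wt w-w\|_\infty<\eps_n$, and let $K$ exceed its degree. In case (a) put $\phi_n(\la):=\la^K$. In case (b) the set $E_n$ is compact and null, so by the Rudin--Carleson theorem \cite{Hoff} the function $\la^{-K}$ on $E_n$ extends to an element of the unit ball of the disk algebra. Multiplying a Fej\'er mean of this extension by $\la^K$ gives a polynomial $\phi_n$, divisible by $\la^K$, with $|\phi_n|\leq1$ on $\partial\D$ and $|\phi_n-1|<\eps_n$ on $E_n$. In both cases $\phi_n\wt w$ is an analytic polynomial vanishing at $0$. Let $v_n$ be its completion, as in Remark \ref{r:complete}.

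Since $v_n(0)=0$, we have $g_{n,0}=0$. By (\ref{anorm}), $\|a_n\|_2\to0$, so the multiplier $b$ of Lemma \ref{l:limit} is inner. By (P1) each $\Pi(\ov\la)$ is Cuntz, so the invariant subspace in that lemma is reducing. As $S_{g(\la)}$ is irreducible, $\Pi(\ov\la)\simeq S_{g(\la)}$ for every $\la\in\partial\D$. By (\ref{gip}),
$$\ip{g_n}{g_{n,\la}}=\frac{(1-r^2)\,\phi_n(\la)\sqrt{1-\chi_n(\la)^2}}{1-r^2\phi_n(\la)}+O(\eps_n).$$
If $\la\in E^*$, this has modulus $1+O(\eps_n)$ for all large $n$, by (\ref{chi}) and the choice of $\phi_n$. If $\la\notin E^*$, it is $O(\eps_n)$ for infinitely many $n$. By Lemma \ref{l:kak}, $\Pi(\zeta)\simeq S$ for $\zeta\in E$, and $\Pi(\zeta)\perp S$ for $\zeta\notin E$.
\end{proof}

\section{Inner multipliers and singular Clark measures}\label{s:inner}

In \cite{JM-ncld} an NC measure is called singular if none of its non-zero Cauchy transforms lies in $\bH^2_d$. In terms of the GNS pair $(V,x)$, this means that no $y\neq0$ satisfies $\sum_\om|\ip{V^\om x}{y}|^2<\infty$. We will call such a measure \emph{Cauchy singular}. The Clark measures of an inner multiplier are Cauchy singular \cite{JM-Fatou}, and the converse is obtained for rational multipliers in \cite[Section 3]{JMS}. It is false in general.

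\begin{thm}\label{t:inner}
\begin{enumerate}
\item[(i)] For every $\eps>0$ there is $b\in[\mult]_1$ with $\|b\|_2<\eps$ such that $\Pi(1)$ is irreducible and singular, and $\mu_1$ is Cauchy singular.
\item[(ii)] There is an inner $b$ such that every $\Pi(\zeta)$ is absolutely continuous.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Run the construction of Section \ref{ss:proof} with $\sum\eps_n$ small. At stage $n$ take a polynomial $\psi$ with $|\psi|\leq1$ on $\ov\D$, $|\psi(0)-1|<\eps_n$ and $|\psi(1)+1|<\eps_n$. A Fej\'er mean of $(\varrho-\la)/(1-\varrho\la)$ with $\varrho$ close to $1$ will do. Let $v_n$ be the completion of
$$\frac{1+\psi(\la)}2\,(0,1)+\frac{1-\psi(\la)}2\,\Big(\frac12O_{n,1}^{-1}f_{n,1},\frac{\sqrt3}2\Big).$$
This polynomial has norm at most one, since the sum and the difference of the two unit vectors in it are orthogonal. By (\ref{gip}), $\|g_{n,0}\|_2\geq\|Q_{n,0}\|_2\geq1-\eps_n$. By (\ref{anorm}), $\lim\|a_n\|_2\geq1-2\sum\eps_n$, so $\|b\|_2$ is as small as we like. At $\la=1$ we have $\|P_{n,1}-\frac12f_{n,1}\|_2<\eps_n$, so $\iota_nP_{n,1}\to\frac12y_1\neq0$. Lemmas \ref{l:sing} and \ref{l:limit} show that $\Pi(1)\simeq S_{g(1)}$ is singular and that $\mu_1$ is Cauchy singular.

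(ii) Take $E=\partial\D$ in Theorem \ref{t:main}(a). By Theorem \ref{t:main}(b) the irreducible row isometry $S$ is not singular, so it is absolutely continuous.
\end{proof}

\begin{remark}\label{r:two}
The measures in Theorem \ref{t:inner}(ii) are both Cauchy singular and weak$-*$ continuous. So the identification of Cauchy singularity with singularity of the GNS row isometry, stated in \cite[Corollary 8.13]{JM-ncld}, does not hold for all NC measures. We have not used it. If the singular parts in the conjecture are defined through Cauchy singularity, then $\Pi(\zeta)$ is its own singular part for inner $b$, and Corollary \ref{c:main} shows that the conjecture can fail for every pair $(\zeta,\xi)$ at once.
\end{remark}

Since this conflicts with a published statement, we end with an example that can be checked independently of Section \ref{s:gen}.

\begin{eg}
For $j\geq1$ let $\alpha_j(z):=\frac{1-z}2\left(\frac{1+z}2\right)^{j-1}$. Then $\sum|\alpha_j|^2=1$ almost everywhere on $\partial\D$, and $w:=\sum2^{-j}|\alpha_j|^2$ is continuous with $w(1)=0$. Choose orthonormal polynomials of the form $q_j=z^{M_j}N_j^{-1/2}(1+z+\cdots+z^{N_j-1})$, with $N_j$ so large that $\|q_j\|_{L^1}\leq2^{-j}$ and $\int|q_j|^2w\leq4^{-j-1}$. By (\ref{tensor}),
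$$c:=\sum_j\alpha_j(z_1)\,z_2\,q_j(z_1)$$
is an isometric right multiplier, so $b:=c^\mrt$ is inner. Put $h_{n,j}:=c^{n-1}\alpha_j(z_1)$ and $\tau_n^2:=\sum_j2^{-j}\|h_{n,j}\|_2^2$. Since $c^n=\sum_ih_{n,i}z_2q_i(z_1)$, the triangle and Cauchy--Schwarz inequalities give
$$\tau_{n+1}\leq\sum_i\|h_{n,i}\|_2\Big(\int|q_i|^2w\Big)^{1/2}\leq\frac{\tau_n}2 .$$
For $p\in\mult$ and $h\in\bH^2_d$ let $\varphi(z):=\sum_k\ip{hz_2z_1^k}{p}z^k$. Then $\ip{q}{\varphi q'}=\ip{hz_2q(z_1)}{p\,q'(z_1)}$ for one-variable polynomials $q,q'$, so $\|\varphi\|_\infty\leq\|h\|_2\|p(L)\|$. Taking $q'=1$ gives $|\ip{hz_2q(z_1)}{p}|\leq\|h\|_2\|q\|_{L^1}\|p(L)\|$. Hence the weak$-*$ continuous functional $\ip{c^n}{\cdot}$ on $\mult$ has norm at most $\sum_j2^{-j}\|h_{n,j}\|_2\leq\tau_n$. The series $\mu_\zeta=\sum_{n\geq0}\zeta^n\ip{c^n}{\cdot}$ therefore converges in norm, and every Clark measure of the inner multiplier $b$ is weak$-*$ continuous.
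\end{eg}

\end{document}
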